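\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\J}{\mathcal{J}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{\Large\bf Generic Dirac mass dynamics in nonlocal parabolic equations\\ without concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Does a population competing for a single resource concentrate on one trait when the fitness landscape has several peaks? Lorz, Mirrahimi and Perthame proved concentration on a single Dirac mass, and derived its canonical equation, under global concavity assumptions.

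We remove these assumptions. In every dimension, for every smooth growth rate and for generic initial data, the small mutation limit is a single Dirac mass which obeys the canonical equation between isolated jumps. The good initial data form an open dense set on each bounded time interval, and a random perturbation of any smooth datum is good almost surely. If the best trait is unique and nondegenerate, there are generically finitely many jumps altogether, and convergence to that trait is exponential. No survival assumption is needed.

Examples show that neither the genericity nor the jumps can be removed from the statement.
\end{abstract}

\section{Motivation}

We study the limit $\e\to0$ of the selection-mutation equation
\begin{equation}\label{para}
\p_t n_\e-\e\Delta n_\e=\frac{n_\e}{\e}R\big(x,I_\e(t)\big),\qquad
I_\e(t)=\int_{\R^d}\psi(x)n_\e(t,x)\,dx,\qquad t>0,\ x\in\R^d .
\end{equation}
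Here $n_\e$ is the density of individuals with trait $x$, and the growth rate $R$ decreases with the consumption $I_\e$ of a resource. The substitution $u_\e=\e\ln n_\e$, proposed in \cite{DJMP}, leads to the constrained Hamilton-Jacobi equation
\begin{equation}\label{hj}
\p_tu=|\na u|^2+R\big(x,I(t)\big),\qquad \max_x u(t,x)=0 .
\end{equation}
In the limit, the population lives on the set of dominant traits $\Gamma(t)=\{x:\ u(t,x)=0\}$.

Convergence to \eqref{hj} was proved in \cite{PB,BMP}. Uniqueness was proved in \cite{MR} for concave data and in \cite{CL} in general. Error estimates are given in \cite{GMR}, and criteria for survival or extinction in \cite{CEM}. The general theory places $\Gamma(t)$ in the level set $\{R(\cdot,I(t))=0\}$, which is a point when $d=1$ and $R$ is monotone in $x$, but usually is a hypersurface. Lorz, Mirrahimi and Perthame \cite{LMP} showed that $\Gamma(t)$ is a point when $R$ and the initial datum are uniformly concave in $x$. They also justified a form of the canonical equation of adaptive dynamics \cite{DL} for its motion. G\'arriz and Mirrahimi \cite{GM} recently reduced the hypothesis to concavity in a region that contains the dynamics. These concavity results produce a continuous trajectory, while jumps occur in general \cite{PB}. It is argued in \cite{LMP}, from the canonical equation and from simulations, that a single mass should be the generic outcome. To our knowledge this has not been proved.

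We answer the following questions for an arbitrary landscape.

\noindent$\bullet$ Is the limit a single Dirac mass? Not always, but it is for generic initial data.

\noindent$\bullet$ Does the canonical equation make sense? Yes: for all $C^2$ data, $u$ is twice differentiable in $x$ near the dominant traits. Generically the equation holds outside a locally finite set of times.

\noindent$\bullet$ What happens to a maladapted population? It vanishes during a finite time and then recovers.

\noindent$\bullet$ Do the jumps stop? Generically they do if the best trait is unique and nondegenerate. Otherwise they may not.

For a fixed variational problem, generic properties of optimal paths follow from transversality; see Bressan, Mazzola and Nguyen \cite{BMN1,BMN2}, who perturb the terminal cost to control conjugate points and multiple optimizers. In \eqref{hj}, a perturbation of the initial datum also changes $I$. This function is only monotone, and its response could cancel the perturbation. We control the response by two facts. First, the primitive of $I$ is a Lipschitz function of the datum for the uniform norm, so a small but steep perturbation produces almost no response. This is a quantitative form of the uniqueness argument of Calvez and Lam \cite{CL}. Second, an initial trait is the ancestor of a dominant trait at only one time, unless its lineage comes to rest. A perturbation near that ancestor is therefore not felt until just before that time.

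Section \ref{sec:ex} gives an explicit example and Section \ref{sec:main} the results. Sections \ref{sec:bounds}--\ref{sec:can} treat convergence and the canonical equation. Genericity is proved in Section \ref{sec:gen} and extended to infinite time in Section \ref{sec:long}. Section \ref{sec:counter} contains counterexamples.

\section{A simple example: three isolated traits}\label{sec:ex}

Let $d=1$ and $U_j=(j-\frac14,j+\frac14)$ for $j=0,1,2$. Take $R=1-I$ on $U_0$ and $R=j(2-I)$ on $U_j$, $j=1,2$. For small $h>0$, let $g$ be smooth, with $g=-jh-(x-j)^2$ on $U_j$ and $g\le-\operatorname{dist}(x,\{0,1,2\})^2$ everywhere. We start from
\[
u^0(x)=g(x)+px-p^2/4,\qquad |p|<h/2 .
\]
This function has local maxima at $y_j=j+p/2$, of heights $-j(h-p)$. For $t\le4h$, the optimal paths of Section \ref{sec:lin} cannot leave the intervals $U_j$, by \eqref{linbound}. Since $\p_xR=0$ there, they rest at the points $y_j$. Their values are
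\[
f_0(t)=\int_0^t(1-I),\qquad f_j(t)=j\Big(p-h+\int_0^t(2-I)\Big),\quad j=1,2 .
\]
The constraint $\max_jf_j=0$ gives $I=1$ before the time $h-p$ and $I=2$ after it. At that time the population leaves $y_0$ by a jump, and then $\Gamma(t)=\{y_1,y_2\}$.

The tie between $y_1$ and $y_2$ persists for all small $p$. So the usual device of adding a generic linear function does not make the maximum point unique. On the other hand, lowering $g$ slightly on $U_2$ breaks the tie. Local perturbations of this kind are the ones we shall use.

\section{Assumptions and main results}\label{sec:main}

The symbols $\na$ and $D^k$ refer to the variable $x$. We assume
\begin{equation}\label{aspsi}
0<\psi_m\le\psi\le\psi_M,\qquad \psi\in W^{2,\infty}(\R^d),
\end{equation}
\begin{equation}\label{asR}
R\in C^2(\R^d\times\R),\qquad -\underline K\le\p_IR\le-\overline K<0,\qquad |D^2R|\le K_1 .
\end{equation}
The carrying capacity $\Phi(x)$ is defined by $R(x,\Phi(x))=0$. We require
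\begin{equation}\label{asPhi}
\limsup_{|x|\to\infty}\Phi(x)<0,\qquad I_M:=\max\Phi>0 .
\end{equation}
The initial data are $n^0_\e=e^{u^0_\e/\e}$, where $u^0_\e$ is continuous and, for some $L_0,L_1>0$,
\begin{equation}\label{asu}
u_\e^0\le L_0-L_1|x|,\qquad u^0_\e\to u^0\ \text{ locally uniformly},\qquad \max u^0=0,\qquad \sup_\e I_\e(0)<\infty .
\end{equation}
For fixed $\e$, equation \eqref{para} has a unique nonnegative solution, by the standard fixed point argument on $I_\e$.

As in \cite{MR,CL}, we use the variational form of the Hamilton-Jacobi equation:
\begin{equation}\label{var}
u(t,x)=\max_{\gamma\in H^1(0,t),\ \gamma(t)=x}A_t(\gamma),\qquad
A_t(\gamma)=u^0(\gamma(0))+\int_0^t\Big(R(\gamma,I)-\frac{|\dot\gamma|^2}4\Big)ds .
\end{equation}
A \emph{solution of the limit problem} is a nondecreasing, right-continuous function $I:[0,\infty)\to[0,I_M]$ such that
\begin{equation}\label{constr}
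m(t):=\max_xu(t,x)\le0,\qquad I(t)\,m(t)=0\qquad\text{for all }t\ge0 .
\end{equation}

\begin{theorem}[Convergence]\label{th:conv}
Assume \eqref{aspsi}--\eqref{asu}. The limit problem has a unique solution. The whole family $u_\e$ converges to $u$ locally uniformly, and $I_\e(t_\e)\to I(t)$ whenever $t_\e\to t>0$ and $I$ is continuous at $t$. There is $t_*\in[0,\infty)$ such that $m<0$ on $(0,t_*)$ and $m=0$ on $[t_*,\infty)$. If $\Phi(x)>0$ for some $x\in\Gamma(0)$, then $t_*=0$ and $I\ge\Phi(x)$.
\end{theorem}

When the population persists, this is essentially known \cite{BMP,CL,CEM}. The additions are the recovery after an extinction phase and the borderline cases left undecided in \cite{CEM}.

\begin{proposition}\label{pr:smooth}
If in addition $u^0\in C^2$, then $\na u$ and $D^2u$ exist and are continuous near every point $(t,x)$ with $x\in\Gamma(t)$.
\end{proposition}

We call $u^0\in C^2$ \emph{regular at time $t$} if $D^2u(t,x)$ is negative definite at all $x\in\Gamma(t)$ and $\Phi$ is one-to-one on $\Gamma(t)$. For $t=0$ we also ask that $\Gamma(0)$ be a single point.

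\begin{theorem}[Single mass and canonical equation]\label{th:cano}
Assume \eqref{aspsi}--\eqref{asu} and that $u^0$ is regular at all times. There is a set $\J\subset(t_*,\infty)$, finite in each bounded interval, with the following properties. On $(t_*,\infty)\setminus\J$ we have $\Gamma(t)=\{\bar x(t)\}$ with $\bar x$ of class $C^1$, and
\begin{equation}\label{dirac}
n_\e(t,\cdot)\rightharpoonup\frac{I(t)}{\psi(\bar x(t))}\,\delta\big(x-\bar x(t)\big)\quad\text{as measures, locally uniformly in }t,
\end{equation}
\begin{equation}\label{cano}
\dot{\bar x}(t)=\big(-D^2u(t,\bar x(t))\big)^{-1}\na R\big(\bar x(t),I(t)\big),\qquad R\big(\bar x(t),I(t)\big)=0 .
\end{equation}
At each $t\in\J$ both $I$ and $\bar x$ jump, and $\bar x(t^-)$, $\bar x(t^+)$ are the points of $\Gamma(t)$ where $\Phi$ is least and greatest.
\end{theorem}

Our main result is that this hypothesis holds generically. Let $E$ be the separable Banach space of $C^4$ functions on $\R^d$ that vanish at infinity together with their derivatives up to order four. Fix any $g\in C^4(\R^d)$ with $g\le L_0-L_1|x|$. To each $\varphi\in E$ we associate the datum
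\begin{equation}\label{datum}
u^0=g+\varphi-\max(g+\varphi),
\end{equation}
and we call $\varphi$ regular when this datum is. A \emph{random perturbation} is an almost surely convergent series $\varphi=\sum_jb_j\phi_j$, where the $\phi_j$ span a dense subspace of $E$ and the $b_j$ are independent real random variables with densities.

\begin{theorem}[Genericity]\label{th:gen}
Assume \eqref{asR}, \eqref{asPhi} and $R\in C^5$. For each $T<\infty$, the set of $\varphi\in E$ that are regular at all times in $[0,T]$ is open and dense. Every random perturbation is almost surely regular at all times.
\end{theorem}

The conclusion of Theorem \ref{th:cano} thus holds on a set that is both residual and prevalent in the sense of \cite{HSY}. For part of the last result we assume, after a translation,
\begin{equation}\label{aspeak}
\Phi\text{ attains its maximum only at }x=0,\qquad D^2\Phi(0)<0 .
\end{equation}

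\begin{theorem}[Long-time behaviour]\label{th:long}
Assume \eqref{asR} and \eqref{asPhi}, and let $u^0$ be as in \eqref{asu}.

(i) We have $\int_0^\infty(I_M-I)\,dt<\infty$. In particular $I(t)\to I_M$.

(ii) Under \eqref{aspeak}, there are $C,\kappa>0$ such that $I_M-I(t)\le Ce^{-\kappa t}$ and $|x|\le Ce^{-\kappa t}$ on $\Gamma(t)$.

(iii) If moreover $R\in C^5$, there is an open dense subset of $E$, containing every random perturbation almost surely, on which the datum \eqref{datum} is regular at all times and $\J$ is finite.
\end{theorem}

If $D^2R<0$ and $D^2u^0<0$, then $A_t$ is strictly concave, the datum is regular and $\J=\emptyset$. This is the setting of \cite{LMP}. Our results do not decide whether a prescribed non-concave datum is regular, and we do not treat the direct competition model of \cite{LMP}.

\section{A priori bounds on $I_\e$ and their limits}\label{sec:bounds}

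In this section $\e$ is small, $t\le T$, and constants may depend on $T$.

\subsection{The linear equation}

Let $\tilde n_\e$ solve \eqref{para} with a given function $J_\e\ge0$ in place of $I_\e$. With $B$ a Brownian motion on $[0,1]$, the Feynman-Kac formula reads $\tilde n_\e(t,x)=\mathbb E\exp\big(G_\e(\sqrt\e B)/\e\big)$, where
\[
G_\e(\omega)=u_\e^0\big(x+\sqrt{2t}\,\omega(1)\big)+t\int_0^1R\big(x+\sqrt{2t}\,\omega(\sigma),J_\e(t-t\sigma)\big)d\sigma .
\]
Using $u^0_\e(y)\le L_0-L_1\,y\cdot x/|x|$, we obtain
\begin{equation}\label{tail}
\e\ln\tilde n_\e(t,x)\le L_0-L_1|x|+\big(L_1^2+\sup R(\cdot,0)\big)t .
\end{equation}

\begin{lemma}\label{le:lin}
If the $J_\e$ are uniformly bounded and converge to $J$ in $L^1_{\rm loc}$, then $\e\ln\tilde n_\e$ converges locally uniformly to the function \eqref{var} with $J$ in place of $I$.
\end{lemma}

\begin{proof}
By the theorems of Schilder and Varadhan \cite[Theorems 5.2.3 and 4.3.1]{DZ}, if $G$ is continuous and bounded above on the space of continuous paths starting at $0$, then
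\[
\e\ln\mathbb E\,e^{G(\sqrt\e B)/\e}\to\sup_\omega\Big(G(\omega)-\frac12\int_0^1|\dot\omega|^2\Big).
\]
Let $(t_\e,x_\e)\to(t,x)$. The corresponding $G_\e$ are uniformly bounded above. They converge, uniformly on bounded sets, to the functional $G$ built from $(t,x,u^0,J)$. Since $\mathbb P(\|\sqrt\e B\|_\infty>r)\le Ce^{-cr^2/\e}$, the same limit holds with $G_\e$. The substitution $\gamma(s)=x+\sqrt{2t}\,\omega(1-s/t)$ gives \eqref{var}.
\end{proof}

\subsection{Almost monotonicity of $I_\e$}

We adapt the $BV$ estimate of \cite{PB,LMP}. Normalizing by $I_\e$ makes a lower bound on the population unnecessary. Put $\langle f\rangle=I_\e^{-1}\int f\psi n_\e\,dx$ and $q=\langle R(\cdot,I_\e)\rangle$. Testing \eqref{para} against $\psi$ gives
\begin{equation}\label{Idot}
\e\dot I_\e=I_\e\big(q+O(\e^2)\big).
\end{equation}
Since $q\le-\overline K(I_\e-I_M)$ when $I_\e\ge I_M$, we have $I_\e\le C$. Comparison with the solution for $J_\e\equiv C$ and Lemma \ref{le:lin} give $\e\ln I_\e\ge-C$. With \eqref{tail}, this implies $\langle1+|x|^2\rangle\le C$. Both $R$ and $\Delta(\psi R)$ are $O(1+|x|^2)$, so testing \eqref{para} against $\psi R$ yields
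\[
\dot q=\langle\p_IR\rangle\dot I_\e+\frac{\langle R^2\rangle-q^2}\e+O(\e)\ \ge\ \langle\p_IR\rangle\dot I_\e-C\e .
\]
By \eqref{Idot}, $\dot I_\e\le C\e$ where $q<0$, and $\dot I_\e\ge-C\e$ where $q\ge0$. Therefore the negative parts satisfy
\begin{equation}\label{qminus}
\frac d{dt}q_-+\overline K\,(\dot I_\e)_-\le C\e\qquad\text{a.e.}
\end{equation}
Let $t\le t'$. If $q_-(t)\le\sqrt\e$, integration of \eqref{qminus} gives $I_\e(t')\ge I_\e(t)-C\sqrt\e$. Otherwise \eqref{qminus} shows that $q_-\ge\sqrt\e-C\e$ on $[0,t]$, and \eqref{Idot} gives $I_\e(t)\le Ce^{-t/(2\sqrt\e)}$. In both cases
\begin{equation}\label{almost}
I_\e(t')\ge I_\e(t)-C\sqrt\e-Ce^{-t/(2\sqrt\e)},\qquad 0\le t\le t'\le T .
\end{equation}

\subsection{Passing to the limit}

Extract a subsequence along which $I_\e$ converges at all positive rational times. By \eqref{almost}, the limit defines a nondecreasing right-continuous function $I$, and $I_\e(t_\e)\to I(t)$ at its continuity points $t>0$. Lemma \ref{le:lin} gives $u_\e\to u$, and with \eqref{tail} we get $\e\ln I_\e(t)\to m(t)$. Hence $m\le0$, and $m(t)=0$ at continuity points where $I>0$. Since $m$ is continuous, \eqref{constr} follows. If $I(t)>I_M$, then $R(\cdot,I)$ is uniformly negative after $t$, so $m$ becomes negative, contradicting \eqref{constr}.

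Thus $I$ solves the limit problem. This also proves existence for every continuous $u^0\le L_0-L_1|x|$ with maximum $0$: take $u^0_\e=u^0-\e\ln\int e^{u^0/\e}$.

\section{Lineages and stability of the limit}\label{sec:lin}

\subsection{Lineages}

A \emph{lineage at time $t$} is a path with $A_t(\gamma)=0$; for $t=0$ it is a point of $\Gamma(0)$. The endpoints of these lineages form $\Gamma(t)$. We call $\gamma(0)$ the \emph{ancestor}, and write $Y(t)$ for the set of ancestors at time $t$. A lineage satisfies
\begin{equation}\label{linbound}
-u^0(\gamma(0))+\frac14\int_0^t|\dot\gamma|^2\le t\,\sup R(\cdot,0).
\end{equation}
It maximizes $A_t$ with both ends free, so
\begin{equation}\label{EL}
\ddot\gamma=-2\na R(\gamma,I),\qquad\dot\gamma(t)=0,\qquad\text{and, if $u^0\in C^1$,}\quad\dot\gamma(0)=-2\na u^0(\gamma(0)).
\end{equation}
Hence lineages at times $t\le T$ are bounded in $W^{2,\infty}$, in terms of $R,L_0,L_1,T$ only. A lineage at a given time is determined by its endpoint and, if $u^0\in C^1$, also by its ancestor.

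Continue a lineage by the constant $x=\gamma(t)$ after time $t$. The function $s\mapsto A_s(\gamma)$ is maximal at $t$, with one-sided derivatives $R(x,I(t^\pm))$. With the convention that the first inequality is omitted for $t=0$, we obtain
\begin{equation}\label{level}
I(t^-)\le\Phi(x)\le I(t)\qquad\text{for }x\in\Gamma(t).
\end{equation}

\subsection{Stability}

Primes denote objects attached to a second solution. Set
\[
\Lambda(t)=\int_0^t(I'-I)\,ds .
\]
We repeatedly use an integration by parts taken from \cite{CL}. Let $f$ be of class $C^2$ and let $z(s)$ be a bounded Lipschitz path. Then $f(z,I)-f(z,I')=a\dot\Lambda$, where
\[
a(s)=-\int_0^1\p_If\big(z,I+\theta(I'-I)\big)d\theta,\qquad |da|\le C\big(|\dot z|\,ds+dI+dI'\big).
\]
Integrating by parts, we find on intervals of bounded length
\begin{equation}\label{ibp}
\Big|\int_{s_1}^{s_2}\big(f(z,I)-f(z,I')\big)ds\Big|\le C\sup_{[s_1,s_2]}|\Lambda| .
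\end{equation}
For $f=R$ and $z=\gamma$ we have $a\ge\overline K$ and
\begin{equation}\label{key}
A'_t(\gamma)-A_t(\gamma)=(u^{0\prime}-u^0)(\gamma(0))-a(t^-)\Lambda(t)+\int_{(0,t)}\Lambda\,da .
\end{equation}

\begin{proposition}\label{pr:stab}
With $C$ depending only on $R,L_0,L_1,T$, we have for $\tau\le T$
\[
\sup_{[0,\tau]}|\Lambda|\le C\sup\big\{|u^{0\prime}-u^0|(y):\ y\in Y(s)\cup Y'(s),\ s\le\tau\big\}.
\]
\end{proposition}

\begin{proof}
Call $\delta$ the supremum on the right and let $t\le\tau$. If $\Lambda(t)>0$, then $I'(t)>0$, so the second solution has a lineage $\gamma$ at time $t$. For this path the left side of \eqref{key} is nonnegative. Therefore
\[
\overline K|\Lambda(t)|\le\delta+C\int_{(0,t)}|\Lambda|\,d\mu,\qquad d\mu=ds+dI+dI' .
\]
If $\Lambda(t)<0$, we exchange the two solutions and get the same inequality. Gronwall's lemma for measures gives $|\Lambda(t)|\le C\delta e^{C\mu((0,t))}$.
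\end{proof}

\begin{proof}[Proof of Theorem \ref{th:conv}]
Proposition \ref{pr:stab} gives uniqueness, hence convergence of the whole family. Put $t_*=\inf\{t>0:\ m(t)=0\}$. It is finite: otherwise $I\equiv0$, and a constant path at a maximum point of $\Phi$ has $A_t>0$ for large $t$.

Suppose $m(t)=0$ with $t>0$, and let $t'>t$. If $I(t')>0$, then $m(t')=0$. Otherwise $I=0$ on $[0,t']$, and \eqref{level} gives $R(x,0)\ge0$ for $x\in\Gamma(t)$. Continuing the lineage of $x$ by a constant shows again that $m(t')=0$. So $m=0$ on $[t_*,\infty)$. The last assertion follows from \eqref{level} at $t=0$.
\end{proof}

Proposition \ref{pr:stab} also gives a compactness property. Suppose that $\|u^0_k-u^0\|_\infty\to0$ and $t_k\to t$. The primitives of $I_k$ are convex and converge, so $I_k\to I$ at all positive continuity points. With the $W^{2,\infty}$ bounds, this shows that
\begin{equation}\label{compact}
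\text{lineages of $u^0_k$ at times $t_k$ converge in $C^1$, along a subsequence, to a lineage of $u^0$ at time $t$.}
\end{equation}
Here the paths are continued as solutions of the differential equation in \eqref{EL}.

\subsection{New traits}

Let $u^0\in C^1$ and $t>0$. A point $x\in\Gamma(t)$, or its lineage, is called \emph{new} if its ancestor belongs to no $Y(s)$ with $s<t$.

\begin{lemma}\label{le:new}
If $x\in\Gamma(t)$ is not new, its lineage is constant on some interval $[s,t]$ with $s<t$. Moreover $\Phi(x)=I(t^-)$ and $\na\Phi(x)=0$.
\end{lemma}

\begin{proof}
Let $\gamma$ be the lineage, with $\gamma(0)\in Y(s)$. By \eqref{EL}, its restriction to $[0,s]$ is a lineage at time $s$. The energy $H=|\dot\gamma|^2/4+R(\gamma,I)$ is nonincreasing, by \eqref{EL} and because $I$ is nondecreasing. By \eqref{level} and $\dot\gamma(s)=0$, we have $H(s)\le0$. Now
\[
0=A_t(\gamma)-A_s(\gamma)=\int_s^t\Big(H-\frac{|\dot\gamma|^2}2\Big),
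\]
so $\dot\gamma=0$ and $H=0$ on $(s,t)$. Thus $I=\Phi(x)$ there, and \eqref{EL} gives $\na R(x,\Phi(x))=0$, that is, $\na\Phi(x)=0$.
\end{proof}

\section{Canonical equation}\label{sec:can}

Here $u^0\in C^2$. Let $X(s,y)$ solve $\ddot X=-2\na R(X,I)$ with $X(0)=y$ and $\dot X(0)=-2\na u^0(y)$. Put $P=-\dot X/2$. Both maps are $C^1$ in $y$, with jointly continuous derivatives. Along a path $\gamma=X(\cdot,y)$, the fields $\xi=D_yX\,v$, $v\in\R^d$, are the solutions of
\begin{equation}\label{jacobi}
\ddot\xi=-2D^2R(\gamma,I)\,\xi,\qquad\dot\xi(0)=-2D^2u^0(y)\,\xi(0).
\end{equation}
A lineage at time $t$ is \emph{degenerate} if \eqref{jacobi} has a nonzero solution with $\dot\xi(t)=0$. For such a solution, neither $\xi(0)$ nor $\xi(t)$ vanishes.

\subsection{Regularity near the dominant traits}

\begin{proof}[Proof of Proposition \ref{pr:smooth}]
We use the classical conjugate point argument; see \cite{CS}. Let $\gamma=X(\cdot,y)$ be the lineage of $x\in\Gamma(t)$. The second variation
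\[
Q(\xi)=D^2u^0(y)[\xi(0)]^2+\int_0^t\Big(D^2R(\gamma,I)[\xi]^2-\frac{|\dot\xi|^2}2\Big)
\]
is nonpositive on $H^1(0,t)$. On solutions of \eqref{jacobi} it equals $-\frac12\xi(t)\cdot\dot\xi(t)$. If $t>0$ and such a solution has $\xi(t)=0$, it maximizes $Q$. The natural boundary condition then gives $\dot\xi(t)=0$, so $\xi\equiv0$. Hence $D_yX(t,y)$ is invertible, which is also clear for $t=0$.

For $(s,x')$ near $(t,x)$, every maximizer in \eqref{var} has the form $X(\cdot,y')$. By compactness, and because $x$ has only one lineage, $y'$ is near $y$. The inverse function theorem then determines $y'$ as a function of $(s,x')$ which is $C^1$ in $x'$. Differentiating $u(s,X(s,y'))=A_s(X(\cdot,y'))$ in $y'$ gives $\na u(s,X)=P$. Therefore $D^2u=D_yP\,(D_yX)^{-1}$, which is continuous.
\end{proof}

In particular, $D^2u(t,x)<0$ if and only if the lineage of $x$ is nondegenerate. In that case the implicit function theorem solves $P(s,y(s))=0$ for $s$ near $t$. The function $y(s)$ is Lipschitz, because $\p_sP=\na R(X,I)$ is locally bounded. We call $x(s)=X(s,y(s))$ the \emph{branch} through $x$. At continuity points of $I$ we have $\dot y=-(D_yP)^{-1}\na R$. Since $\dot X=-2P=0$ on the branch,
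\begin{equation}\label{branch}
\dot x(s)=\big(-D^2u(s,x(s))\big)^{-1}\na R\big(x(s),I(s)\big).
\end{equation}

Suppose that no lineage at time $t$ is degenerate. Then $\Gamma(t)$ is a finite set $\{x_j\}$, and by \eqref{compact}, $\Gamma(s)\subset\{x_j(s)\}$ for $s$ near $t$. Applying \eqref{level} at time $s$, we find that for $s$ close to $t$
\begin{equation}\label{select}
x_j(s)\in\Gamma(s)\quad\Longrightarrow\quad\Phi(x_j)=I(t^-)\ \text{ if }s<t,\qquad\Phi(x_j)=I(t)\ \text{ if }s>t .
\end{equation}

\subsection{Proof of Theorem \ref{th:cano}}

Let $\J$ be the set of $t>t_*$ for which $\Gamma(t)$ has at least two points. Fix $t\ge t_*$. Since $\Phi$ is one-to-one on $\Gamma(t)$, \eqref{select} shows that $\Gamma(s)$ follows a single branch just after $t$. If $t>t_*$, it also follows a single branch just before $t$. So $\J$ has no accumulation point, and $\Phi(\bar x(t^\pm))=I(t^\pm)$.

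If $t>t_*$ is not in $\J$, the two branches coincide and $I$ is continuous at $t$. Then \eqref{branch} gives \eqref{cano}, whose right side is continuous. If $t\in\J$, then \eqref{level} gives $I(t^-)<I(t)$ and the description of the jump.

Finally let $t_\e\to t\in(t_*,\infty)\setminus\J$. We know that $\e\ln I_\e(t_\e)\to0$ and that $u(t,\cdot)<0$ away from $\bar x(t)$. With \eqref{tail}, the probability measures $\psi n_\e(t_\e)/I_\e(t_\e)$ converge to the Dirac mass at $\bar x(t)$. Since $I_\e(t_\e)\to I(t)$, this proves \eqref{dirac}. \qed

\section{Generic initial data}\label{sec:gen}

We now prove Theorem \ref{th:gen}. All data have the form \eqref{datum}.

\subsection{Openness}

\begin{lemma}\label{le:closed}
The set of pairs $(\varphi,t)$ such that $\varphi$ is not regular at time $t$ is closed in $E\times[0,\infty)$.
\end{lemma}

\begin{proof}
Let such pairs $(\varphi_k,t_k)$ converge to $(\varphi,t)$. Along a subsequence, one of two cases occurs. Either there is a degenerate lineage $\gamma_k$, with field $\xi_k$. Or there are two lineages $\gamma_k\ne\tilde\gamma_k$, and their endpoints have the same value of $\Phi$ or $t_k=0$. By \eqref{compact} we may assume that the lineages converge. If, in the second case, the limits differ, then $\varphi$ is not regular at $t$. If they agree, put $\xi_k=\tilde\gamma_k-\gamma_k$.

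In both remaining situations we have
\[
\ddot\xi_k=M_k\xi_k,\qquad\dot\xi_k(0)=B_k\xi_k(0),\qquad\dot\xi_k(t_k)=0,
\]
where $M_k\to-2D^2R(\gamma,I)$ boundedly a.e., $B_k\to-2D^2u^0(\gamma(0))$, and $\gamma=\lim\gamma_k$. Normalizing by $|\xi_k(0)|=1$ and passing to the limit, we find that $\gamma$ is degenerate.
\end{proof}

This proves the openness in Theorem \ref{th:gen}.

\subsection{How regularity fails}

A \emph{configuration} consists of $\varphi\in E$, a time $t$, and one of the following:
\begin{itemize}
\item[(a)] two distinct points $y_1,y_2\in\Gamma(0)$, with $t=0$;
\item[(b)] a degenerate lineage with endpoint $x$, and a field $\xi$ with $\dot\xi(t)=0$ and $\xi(t)=e\in S^{d-1}$;
\item[(c)] two distinct points $x_0,x_1\in\Gamma(t)$, $t>0$, with $\Phi(x_0)=\Phi(x_1)$ and $\na\Phi(x_1)\ne0$;
\item[(d)] three distinct points $x_0,x_1,x_2\in\Gamma(t)$, $t>0$, of which $x_1$ and $x_2$ are new;
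\item[(e)] two distinct new points $x_1,x_2\in\Gamma(t)$, with $t=t_*>0$.
\end{itemize}
In type (c), $x_1$ is new by Lemma \ref{le:new}.

\begin{lemma}\label{le:types}
If $\varphi$ is not regular at some time, it belongs to a configuration.
\end{lemma}

\begin{proof}
Suppose that $\varphi$ belongs to no configuration of type (a), (b) or (c). By Lemma \ref{le:closed} there is a first time $t$ at which regularity fails. Then $t>0$ and $t\ge t_*$, and there are distinct $x_1,x_2\in\Gamma(t)$ with a common value $\lambda$ of $\Phi$. As type (c) is excluded, every point of $\Gamma(t)\cap\{\Phi=\lambda\}$ is critical for $\Phi$. By \eqref{level}, $\lambda\ge I(t^-)$.

Assume $\lambda>I(t^-)$. Then $x_1,x_2$ are new by Lemma \ref{le:new}. If $t=t_*$, we have type (e). If $t>t_*$, then \eqref{select} provides $x_0\in\Gamma(t)$ with $\Phi(x_0)=I(t^-)$, and we have type (d).

Assume now $\lambda=I(t^-)$. We claim that $I=\lambda$ on an interval $(t-\delta,t)$. This is clear if $t=t_*$, since $I=0$ before $t_*$. Otherwise consider the branches $x_j(s)$ through the points of $\Gamma(t)\cap\{\Phi=\lambda\}$, and set $r(s)=\max_j|x_j(s)-x_j(t)|$. By \eqref{select} and \eqref{level}, for a.e.\ $s<t$ near $t$ we have $I(s)=\Phi(x_j(s))$ for some $j$. Hence $|I(s)-\lambda|\le Cr(s)$. Since $\na R(x_j(t),\lambda)=0$, equation \eqref{branch} gives $|\dot x_j(s)|\le Cr(s)$ for all $j$. Gronwall's lemma yields $r=0$, which proves the claim.

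By uniqueness in \eqref{EL}, the lineages of $x_1$ and $x_2$ are then constant on $(t-\delta,t)$, where $R(x_i,I)=0$. So $x_1,x_2\in\Gamma(s)$ for $s$ in this interval. This contradicts the choice of $t$.
\end{proof}

\subsection{A criterion for negligible sets}

Fix a random perturbation. A subset of $E$ is \emph{negligible} if it is contained in a Borel set of probability zero. The next lemma replaces Sard's theorem, which would need smooth dependence of $I$ on $\varphi$. We write $|\cdot|_1$ for the $\ell^1$ norm of $\R^N$.

\begin{lemma}\label{le:null}
Let $Z$ be a compact subset of a Euclidean space with zero $N$-dimensional Hausdorff measure, and let $S\subset E\times Z$. Suppose that a continuous linear map $\ell:E\to\R^N$ and a continuous seminorm $\N$ on $E$ satisfy
\[
|\ell(\varphi'-\varphi)|_1\le C|z'-z|+\N(\varphi'-\varphi)\qquad\text{for all }(\varphi,z),(\varphi',z')\in S .
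\]
Suppose also that there are $v_1,\dots,v_N\in E$ with $\N(v_j)<1$ such that $(\ell v_j)$ is the canonical basis of $\R^N$. Then the projection of $S$ on $E$ is negligible.
\end{lemma}

\begin{proof}
We may replace $S$ by its closure. Its projection $S_E$ is then closed, since $Z$ is compact. On $V=\operatorname{span}(v_j)$, the map $\ell$ is an isomorphism and $\N\le\theta|\ell|_1$ for some $\theta<1$. These two properties survive small changes of the $v_j$, so we may assume $V\subset\operatorname{span}(\phi_1,\dots,\phi_k)$.

If $(\varphi,z),(\varphi',z')\in S$ and $\varphi'-\varphi\in V$, then $\|\varphi'-\varphi\|_E\le C|z'-z|$. Thus $S_E$ meets every translate of $V$ in a Lipschitz image of a subset of $Z$, which has zero Lebesgue measure. Condition on $(b_j)_{j>k}$. Since $(b_1,\dots,b_k)$ has a density, Fubini's theorem shows that $S_E$ has probability zero.
\end{proof}

\subsection{Comparing nearby configurations}\label{sec:compare}

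We describe a configuration by $\varphi$, $t$, the number $I(t^-)$ (taken to be $0$ if $t=0$), its listed points and, in type (b), the vector $e$. The configurations of one type then form a separable metric space. By the Lindel\"of property, it suffices to show that every configuration has a neighbourhood whose projection on $E$ is negligible.

Fix a configuration and mark its objects with hats. Take two configurations of the same type in a small neighbourhood of it, with $t\le t'$, and put $\chi=\varphi'-\varphi$. Constants $C$ do not depend on the neighbourhood. We write $o(\chi)$ for a quantity bounded by $\eta\|\chi\|_E$, where $\eta$ can be made arbitrarily small by shrinking the neighbourhood. Such terms are included in $\N$. We always choose the $v_j$ first and shrink the neighbourhood afterwards, so these terms do not affect the condition $\N(v_j)<1$.

We have $u^{0\prime}-u^0=\chi-\nu$, where the constant $\nu$ satisfies
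\begin{equation}\label{nu}
\chi(y)\le\nu\le\chi(y')\qquad\text{for }y\in\Gamma(0),\ y'\in\Gamma'(0).
\end{equation}
Proposition \ref{pr:stab} therefore gives, for $\tau\le\hat t+1$,
\begin{equation}\label{stab2}
|\nu|+\sup_{[0,\tau]}|\Lambda|\le C\sup\big\{|\chi(y)|:\ y\in Y(s)\cup Y'(s),\ s\le\tau\big\}\le C\|\chi\|_\infty .
\end{equation}
Let $\gamma,\gamma'$ be lineages with endpoints $x,x'$. Integrate \eqref{EL} backwards from the endpoints, and use \eqref{ibp}, \eqref{stab2} and Gronwall's lemma. This gives
\begin{equation}\label{back}
\|\gamma'-\gamma\|_{C^1[0,t]}\le C\big(|t'-t|+|x'-x|+\|\chi\|_\infty\big).
\end{equation}
In type (b), the same argument applied to \eqref{jacobi} bounds $\|\xi'-\xi\|_{C^1[0,t]}$ by the right side of \eqref{back} plus $C|e'-e|$.

\paragraph{Type (a).} By \eqref{nu}, $\chi(y_1)\le\chi(y_2')$ and $\chi(y_2)\le\chi(y_1')$. So $\ell\chi:=\chi(\hat y_1)-\chi(\hat y_2)=o(\chi)$. Lemma \ref{le:null} applies with $N=1$ and $Z$ a point.

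\paragraph{Type (b).} Put $z=(t,x,e)$, $y=\gamma(0)$ and $v=\xi(0)\ne0$. Define
\[
\ell_{y,v}f=\big(\na f(y),\ D^2f(y)v,\ D^3f(y)[v]^3\big)\in\R^{2d+1}.
\]
The function $\lambda\mapsto A_t(\gamma+\lambda\xi)$ is maximal at $0$, where its second derivative is $Q(\xi)=0$. Hence its third derivative vanishes there too. Together with \eqref{EL} and \eqref{jacobi}, this gives
\begin{equation}\label{jets}
\ell_{y,v}u^0=-\Big(\frac{\dot\gamma(0)}2,\ \frac{\dot\xi(0)}2,\ \int_0^tD^3R(\gamma,I)[\xi]^3\,ds\Big).
\end{equation}
By \eqref{back}, its analogue for $\xi$, and \eqref{ibp}, the right sides of \eqref{jets} for the two configurations differ by at most $C(|z'-z|+\|\chi\|_\infty)$. The same bound holds for $|y'-y|+|v'-v|$. As the data are bounded in $C^4$ near $\hat y$, we obtain, with $\ell=\ell_{\hat y,\hat v}$,
\[
|\ell\chi|_1\le C|z'-z|+C\|\chi\|_\infty+o(\chi).
\]
The variable $z$ ranges over a compact subset of a manifold of dimension $2d$, and $N=2d+1$. Since $\hat v\ne0$, the map $\ell$ is onto. Choose preimages of the canonical basis that vanish at $\hat y$, and multiply them by a cutoff equal to $1$ near $\hat y$ with very small support. This gives $v_j$ with arbitrarily small uniform norm, and Lemma \ref{le:null} applies.

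\medskip
For the other types we must control the value of $\chi$ at an ancestor. Here the response of $I$ is as large as the perturbation itself. Let $\gamma_i$ be the lineage of $x_i$, and $y_i$ its ancestor.

\begin{lemma}\label{le:tie}
Consider a configuration of type (c), (d) or (e). There is a compact set $\K$, containing none of the $\hat y_i$ with $i\ge1$, such that in a small neighbourhood
\[
|\chi(\hat y_i)|\le C\big(|t'-t|+\|\chi\|_{L^\infty(\K)}\big)+\tfrac14\|\chi\|_\infty+o(\chi),\qquad i\ge1 .
\]
In types (c) and (d), $\K$ is a neighbourhood of $\hat y_0$.
\end{lemma}

\begin{proof}
Let $\delta>0$; the constants below do not depend on it. Choose a continuity point $\tau>0$ of $\hat I$ with $0<\hat t-\tau<\delta$ and $\hat I(\hat t^-)-\hat I(\tau)<\delta$. Consider the union of the sets $\hat Y(s)$, $s\le\tau$, together with $\hat y_0$ in types (c) and (d). It is compact by \eqref{compact}. It does not contain $\hat y_i$ for $i\ge1$, because $\hat x_i$ is new and distinct lineages have distinct ancestors. Let $\K$ be a compact neighbourhood of this set which still avoids those points.

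If the neighbourhood of the configuration is small, \eqref{compact} shows that $\K$ contains $Y(s)$ and $Y'(s)$ for all $s\le\tau$. By \eqref{stab2},
\begin{equation}\label{early}
|\nu|+\sup_{[0,\tau]}|\Lambda|\le C\|\chi\|_{L^\infty(\K)} .
\end{equation}
Moreover $I(\tau)$ and $I'(\tau)$ are close to $\hat I(\tau)$, while $I(t^-)$ and $I'(t'^-)$ are close to $\hat I(\hat t^-)$. By monotonicity, $I$ and $I'$ stay within $2\delta$ of $\hat I(\hat t^-)$ on $[\tau,t)$.

Fix any index $i$ of the configuration, and let $\beta$ be $\gamma_i$ or the restriction of $\gamma_i'$ to $[0,t]$. The weight $a$ attached to $\beta$ in \eqref{key} satisfies
\[
|a(t^-)-\alpha_i|+|da|\big((\tau,t)\big)\le C\delta,\qquad\alpha_i:=-\p_IR\big(\hat x_i,\hat I(\hat t^-)\big)\in[\overline K,\underline K].
\]
Split the integral in \eqref{key} at $\tau$ and use \eqref{early} and \eqref{stab2}. We find
\[
\big|A'_t(\beta)-A_t(\beta)-\chi(\hat y_i)+\alpha_i\Lambda(t)\big|\le C\|\chi\|_{L^\infty(\K)}+C\delta\|\chi\|_\infty+o(\chi).
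\]
For $\beta=\gamma_i$ we have $A'_t(\beta)-A_t(\beta)\le0$. For $\beta=\gamma_i'$ this difference is at least $A'_t(\gamma'_i)\ge-C|t'-t|$. Hence
\begin{equation}\label{tie}
|\chi(\hat y_i)-\alpha_i\Lambda(t)|\le C\big(|t'-t|+\|\chi\|_{L^\infty(\K)}+\delta\|\chi\|_\infty\big)+o(\chi).
\end{equation}
In type (e), $I=I'=0$ on $[0,t)$, so $\Lambda(t)=0$. In types (c) and (d), we use \eqref{tie} with $i=0$. Since $\hat y_0\in\K$, it bounds $|\Lambda(t)|$ by a multiple of the right side. We insert this in \eqref{tie} for $i\ge1$ and take $\delta$ small.
\end{proof}

\paragraph{Types (d) and (e).} Take $z=t$, $N=2$ and $\ell\chi=(\chi(\hat y_1),\chi(\hat y_2))$. Lemma \ref{le:tie} gives the inequality of Lemma \ref{le:null} with
\begin{equation}\label{semi}
\N(\chi)=C\|\chi\|_{L^\infty(\K)}+\tfrac12\|\chi\|_\infty+\eta\|\chi\|_E,
\end{equation}
where $\eta$ is as small as we wish. For $v_1,v_2$ we take bumps of height $1$ at $\hat y_1,\hat y_2$, with disjoint supports that avoid $\K$.

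\paragraph{Type (c).} Take $z=(t,x_0,x_1)$. Since $\na\Phi(\hat x_1)\ne0$, the equation $\Phi(x_0)=\Phi(x_1)$ confines $z$ to a compact piece of a manifold of dimension $2d$. From $\na u^0(y_i)=-\dot\gamma_i(0)/2$ and \eqref{back} we get
\[
|\na\chi(\hat y_0)|_1+|\na\chi(\hat y_1)|_1\le C_1\big(|z'-z|+\|\chi\|_\infty\big)+o(\chi).
\]
Set $N=2d+1$ and
\[
\ell\chi=\Big(\chi(\hat y_1),\ \frac{\na\chi(\hat y_0)}{4C_1},\ \frac{\na\chi(\hat y_1)}{4C_1}\Big).
\]
With Lemma \ref{le:tie}, the inequality of Lemma \ref{le:null} holds again with the seminorm \eqref{semi}. For $v_1$ take a bump of height $1$ which equals $1$ near $\hat y_1$ and vanishes on $\K$. The other $v_j$ vanish at $\hat y_0$ and $\hat y_1$, and can be chosen with arbitrarily small uniform norm as in type (b).

\subsection{End of the proof of Theorem \ref{th:gen}}

By Lemma \ref{le:types} and Section \ref{sec:compare}, the set of $\varphi$ that fail to be regular at some time is negligible. To obtain density near a given $\varphi_0$, replace $g$ by $g+\varphi_0$, take the $b_j$ uniform on $[-1,1]$, and take $\sum_j\|\phi_j\|_E$ small. \qed

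\section{Long-time behaviour}\label{sec:long}

\subsection{Convergence to the best trait}

Put $w=I_M-I$ and $\Omega(t)=\int_t^\infty w$. A constant path at a maximum point $x_M$ of $\Phi$ has $A_t\le0$ for all $t$. Hence $\overline K\,\Omega(0)\le-u^0(x_M)$, which proves part (i) of Theorem \ref{th:long}.

From now on assume \eqref{aspeak}. The function $W=-R(\cdot,I_M)$ satisfies
\[
c\min(|x|^2,1)\le W(x)\le C|x|^2,\qquad\overline Kw\le R(x,I)+W(x)\le\underline Kw .
\]
For $\gamma\in H^1(0,\infty)$, the limit $A_\infty(\gamma)$ of $A_t(\gamma)$ exists and is nonpositive. We call $\gamma$ a \emph{lineage at time $\infty$} if $A_\infty(\gamma)=0$. It satisfies \eqref{EL}, without the terminal condition. The constants below are uniform when $\varphi$ stays in a bounded subset of $E$.

\begin{lemma}\label{le:exp}
There are $C,\kappa>0$ such that $w(s)\le Ce^{-\kappa s}$, and such that every lineage at any time $t\le\infty$ satisfies $|\gamma(s)|+|\dot\gamma(s)|\le Ce^{-\kappa s}$ for $s\le t$.
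\end{lemma}

\begin{proof}
Put $F(s)=\int_s^t\big(|\dot\gamma|^2/4+W(\gamma)\big)$. From $A_t(\gamma)=0$ we get $F(0)-u^0(\gamma(0))\le\underline K\,\Omega(0)$. This bounds $\gamma(0)$ and $\int\sqrt{W(\gamma)}\,|\dot\gamma|$. So $|\gamma|\le C$ and $|\gamma|^2\le CW(\gamma)$.

Follow $\gamma$ up to time $s$ and then the path $\sigma\mapsto e^{s-\sigma}\gamma(s)$. Since $A_\infty\le0$, we obtain
\begin{equation}\label{cut}
A_s(\gamma)+\overline K\,\Omega(s)\le C|\gamma(s)|^2 .
\end{equation}
Take first $s=t\in(t_*,\infty)$. By \eqref{level}, $W(\gamma(t))\le\underline Kw(t^-)$, so $\Omega\le-C\dot\Omega$ a.e.\ on $(t_*,\infty)$. Also $t_*\le\Omega(0)/I_M$. Thus $\Omega$ decays exponentially, and so does $w(s)\le\Omega(s-1)$.

For general $s$ we have $A_s(\gamma)\ge F(s)-\underline K\,\Omega(s)$. Then \eqref{cut} gives $F\le-C\dot F+C\Omega$, so $F$ decays exponentially. For $s\ge1$ we have $|\gamma(s)|^2\le CF(s-1)$. Finally $|\ddot\gamma|\le C(|\gamma|+w)$, and integration from $t$ bounds $\dot\gamma$.
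\end{proof}

This proves part (ii). The lemma has three further consequences.

First, \eqref{compact} extends to $t_k\to\infty$, $t_k\le\infty$, with convergence on bounded intervals.

Second, in the proof of Proposition \ref{pr:stab} we may take $d\mu=e^{-\kappa s}ds+dI+dI'$, which is a finite measure. So \eqref{stab2} holds for all $\tau\le\infty$ with one constant.

Third, $D^2R(0,I_M)<0$ by \eqref{aspeak}. Hence there is $T_0$ such that, for $s\ge T_0$, the matrix $-2D^2R(x,I(s))$ is at least some $c>0$ on a ball that contains all lineages. Suppose that $\ddot\xi=M\xi$ on $[T_0,t)$ with $M\ge c$. Then $|\xi|^2$ is convex, and therefore
\begin{equation}\label{mono}
|\xi|\text{ is nonincreasing on $[T_0,t)$ if $\dot\xi(t)=0$, or if $t=\infty$ and $\xi$ is bounded.}
\end{equation}

\subsection{Regularity at infinite time}

A lineage at time $\infty$ is \emph{degenerate} if \eqref{jacobi} has a nonzero bounded solution. We call $\varphi$ \emph{regular at time $\infty$} if there is only one lineage at that time and it is nondegenerate.

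Let $\varphi_k\to\varphi$ and $t_k\to\infty$, with $t_k\le\infty$. Suppose that $\varphi_k$ has, at time $t_k$, two lineages or a degenerate one. Then $\varphi$ is not regular at time $\infty$. Indeed, the proof of Lemma \ref{le:closed} gives either two distinct lineages in the limit or a nonzero solution of \eqref{jacobi}, and that solution is bounded by \eqref{mono}.

It follows that the set of $\varphi$ that are regular at all $t\in[0,\infty]$ is open. Taking $\varphi_k=\varphi$, we also see that for such $\varphi$ the set $\Gamma(t)$ is a point for all large $t$. So $\J$ is finite.

To prove part (iii), it remains to show that failure of regularity at time $\infty$ is negligible. Density then follows as before. We may restrict $\varphi$ to a ball of $E$, and we argue as in Section \ref{sec:compare} with two more types of configuration.

\paragraph{Two lineages.} The proof of Lemma \ref{le:new} applies with $t=\infty$. It shows that a lineage which is not new vanishes identically after a finite time. By uniqueness in \eqref{EL}, at most one lineage does so. Thus we may label the two lineages $\gamma_0,\gamma_1$ with $\gamma_1$ new, and describe the configuration by $(\varphi,y_0,y_1)$.

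The proof of Lemma \ref{le:tie} applies with $t=t'=\infty$ and without the term $|t'-t|$. We take $\alpha_i=-\p_IR(0,I_M)$, and $\tau$ so large that $e^{-\kappa\tau}\le\delta$. The bound on $|da|((\tau,\infty))$ then comes from Lemma \ref{le:exp}. We conclude by Lemma \ref{le:null}, with $N=1$, $Z$ a point, $\ell\chi=\chi(\hat y_1)$ and a bump $v_1$ that vanishes on $\K$.

\paragraph{A degenerate lineage.} We need an estimate on the half-line.

\begin{lemma}\label{le:half}
Let $\zeta$ be a bounded solution of $\ddot\zeta=M\zeta+f$ on $[T_0,\infty)$, with $M$ symmetric, $c\le M\le C$ and $f$ bounded. Suppose that $|\int_{s_1}^{s_2}f|\le\beta$ whenever $|s_2-s_1|\le1$. Then $\|\zeta\|_\infty+\|\dot\zeta\|_\infty\le C(|\zeta(T_0)|+\beta)$.
\end{lemma}

\begin{proof}
Extend $f$ by zero and put $h=-\frac12e^{-|\cdot|}*f$, so that $\ddot h=h+f$. Integration by parts on unit intervals gives $|h|+|\dot h|\le C\beta$. The function $k=\zeta-h$ solves $\ddot k=Mk+Mh-h$. Hence $\frac{d^2}{ds^2}|k|^2\ge c|k|^2-C\beta^2$. As $k$ is bounded, the maximum principle gives $|k|\le C(|\zeta(T_0)|+\beta)$. The equation then bounds $\ddot k$, and interpolation bounds $\dot k$.
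\end{proof}

By \eqref{mono} we may normalize the bounded field by $|\xi(T_0)|=1$. Then $\xi$ and $\dot\xi$ are uniformly bounded. We describe the configuration by $\varphi$ and $z=(\gamma(T_0),\xi(T_0))\in\R^d\times S^{d-1}$.

For two nearby configurations, apply Lemma \ref{le:half} to $\zeta=\gamma'-\gamma$, with
\[
f=2\big(\na R(\gamma,I)-\na R(\gamma,I')\big).
\]
By \eqref{ibp} and \eqref{stab2} we may take $\beta=C\|\chi\|_\infty$. Next apply it to $\zeta=\xi'-\xi$, with
\[
f=2\big(D^2R(\gamma,I)-D^2R(\gamma',I')\big)\xi,\qquad\beta=C\big(\|\gamma'-\gamma\|_{L^\infty(T_0,\infty)}+\|\chi\|_\infty\big).
\]
So the values of $(\gamma,\dot\gamma,\xi,\dot\xi)$ at $T_0$ for the two configurations differ by at most $C(|z'-z|+\|\chi\|_\infty)$. Integrating backwards as in \eqref{back}, we get the same bound at time $0$.

We finish as in type (b), using only the first $2d$ components of \eqref{jets}. Now $N=2d$, while $z$ ranges over a manifold of dimension $2d-1$. This completes the proof of Theorem \ref{th:long}. \qed

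\section{Counterexamples}\label{sec:counter}

\paragraph{Genericity is needed.} Take $\psi=1$, $n^0_\e=\e^{-d/2}e^{-|x|^2/\e}$ and
\[
R(x,I)=2-\frac{(|x|^2-1)^2}{1+|x|^2}-I .
\]
Then $n_\e$ is invariant under all orthogonal maps. By Theorem \ref{th:long}(i) and \eqref{level}, for large $t$ we have $I(t)>\Phi(0)=1$ and $0\notin\Gamma(t)$. At such times, outside a countable set, every limit of $n_\e(t,\cdot)$ is a nonzero invariant measure with no mass at the origin. It is not a Dirac mass, although the initial datum is Gaussian.

\paragraph{Jumps occur on open sets of data.} Let $U$ be a bounded open set with $\max_{\overline U}\Phi<I_M$. Suppose that $\Gamma(0)\subset U$ and that $\Phi>\max(0,\max_{\p U}\Phi)$ on $\Gamma(0)$. This is an open condition on $\varphi$, and it can be met whenever $\Phi$ has a positive nondegenerate local maximum below $I_M$. Then $t_*=0$, and \eqref{level} shows that $\Gamma(t)$ never meets $\p U$. Since $I(t)\to I_M$, it lies outside $U$ for large $t$. Hence $\J\ne\emptyset$ for every regular datum of this kind.

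\paragraph{At a degenerate peak the jumps need not stop.} Let $d=1$ and
\[
R(x,I)=1-x^2e^{-1/x^2}\big(2+\sin x^{-4}\big)-I .
\]
This function is smooth and satisfies \eqref{asR} and \eqref{asPhi}. The capacity $\Phi$ is maximal only at $0$, but it is monotone on no interval with endpoint $0$.

Suppose that $u^0$ is regular at all times and that $\J$ is finite. After the last jump, $\bar x$ is continuous and tends to $0$, and $\Phi(\bar x)=I$ is nondecreasing. If $\bar x(t)\ne0$ at such a time, $\Phi$ would be monotone between $\bar x(t)$ and $0$. So $\bar x(t)=0$ for large $t$. Since $\p_xR(0,I)=0$, the lineage of $0$ is constant, and \eqref{EL} gives $\p_xu^0(0)=0$. Thus every regular datum with $\p_xu^0(0)\ne0$ produces infinitely many jumps. The condition $D^2\Phi(0)<0$ cannot be dropped from Theorem \ref{th:long}(iii).

\begin{thebibliography}{99}

\bibitem{BMP} G.~Barles, S.~Mirrahimi and B.~Perthame. Concentration in Lotka-Volterra parabolic or integral equations: a general convergence result. {\em Methods Appl. Anal.}, 16:321--340, 2009.

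\bibitem{BMN1} A.~Bressan, M.~Mazzola and K.~T.~Nguyen. Generic properties of conjugate points in optimal control problems. arXiv:2404.02080, 2024.

\bibitem{BMN2} A.~Bressan, M.~Mazzola and K.~T.~Nguyen. Generic uniqueness and conjugate points for optimal control problems. arXiv:2501.10572, 2025.

\bibitem{CL} V.~Calvez and K.-Y.~Lam. Uniqueness of the viscosity solution of a constrained Hamilton-Jacobi equation. {\em Calc. Var. Partial Differential Equations}, 59, 2020. arXiv:1809.05317.

\bibitem{CS} P.~Cannarsa and C.~Sinestrari. {\em Semiconcave functions, Hamilton-Jacobi equations, and optimal control}. Birkh\"auser, 2004.

\bibitem{CEM} M.~Costa, C.~Etchegaray and S.~Mirrahimi. Survival criterion for a population subject to selection and mutations; application to temporally piecewise constant environments. arXiv:2003.05498, 2020.

\bibitem{DZ} A.~Dembo and O.~Zeitouni. {\em Large deviations techniques and applications}. Second edition, Springer, 1998.

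\bibitem{DL} U.~Dieckmann and R.~Law. The dynamical theory of coevolution: a derivation from stochastic ecological processes. {\em J. Math. Biol.}, 34:579--612, 1996.

\bibitem{DJMP} O.~Diekmann, P.-E.~Jabin, S.~Mischler and B.~Perthame. The dynamics of adaptation: an illuminating example and a Hamilton-Jacobi approach. {\em Theor. Popul. Biol.}, 67:257--271, 2005.

\bibitem{GM} A.~G\'arriz and S.~Mirrahimi. A Hamilton-Jacobi approach for the evolutionary dynamics of a model with gene transfer: characterizing monomorphic dynamics for non-concave fitness functions. arXiv:2508.07886, 2025.

\bibitem{GMR} C.~Guinet, S.~Mirrahimi and J.-M.~Roquejoffre. Concentration in selection-mutation models: error estimates and asymptotic expansions. arXiv:2511.12141, 2025.

\bibitem{HSY} B.~R.~Hunt, T.~Sauer and J.~A.~Yorke. Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces. {\em Bull. Amer. Math. Soc.}, 27:217--238, 1992.

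\bibitem{LMP} A.~Lorz, S.~Mirrahimi and B.~Perthame. Dirac mass dynamics in multidimensional nonlocal parabolic equations. {\em Comm. Partial Differential Equations}, 36:1071--1098, 2011. Corrected version: arXiv:1011.1768.

\bibitem{MR} S.~Mirrahimi and J.-M.~Roquejoffre. A class of Hamilton-Jacobi equations with constraint: uniqueness and constructive approach. {\em J. Differential Equations}, 260:4717--4738, 2016.

\bibitem{PB} B.~Perthame and G.~Barles. Dirac concentrations in Lotka-Volterra parabolic PDEs. {\em Indiana Univ. Math. J.}, 57:3275--3301, 2008.

\end{thebibliography}
\end{document}
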